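\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,euscript}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\PB}{\mathrm{PBr}}
\newcommand{\scrA}{\EuScript{A}}
\newcommand{\scrB}{\EuScript{B}}
\newcommand{\scrC}{\EuScript{C}}

\begin{document}

\title{A Short Proof of the Box Presentation of the Pure Braid Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Namanya, and independently Hirose and Omori, showed that the pure braid group is presented by the squares of longest elements, subject to commutator relations and length five box relations. We give a short algebraic proof. Each box relation holds because two braids on disjoint sets of strands commute, and the relations suffice because they force one explicit subgroup to be normal. The argument needs only $\binom{n+1}{4}$ of the $\binom{n+2}{5}$ box relations, and keeping just these gives a presentation with as few generators and relations as possible.
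\end{abstract}
\maketitle

\section{Introduction}

The pure braid group $\PB_{A_n}$ has a symmetric presentation whose generators are the full twists on consecutive strands. The aim of this note is to derive it directly from the fact that $\PB_{A_n}$ is an iterated semidirect product of free groups, with almost no computation.

\subsection{The presentation}
Number the vertices of the Dynkin graph $A_n$ by $1,\hdots,n$ from left to right, so that its connected subgraphs are the intervals $[i,j]$ with $1\leq i\leq j\leq n$. For such a subgraph $\scrA$, let $\ell_\scrA\in\Br_{n+1}$ be the standard lift of the longest element over $\scrA$. The distance $d(\scrA,\scrB)$ is zero if $\scrA$ and $\scrB$ meet, and otherwise counts the edges separating them. If $d(\scrA,\scrC)=2$ then, after possibly exchanging the two names, $\scrA=[i,j]$ and $\scrC=[j+2,p]$. A subgraph $\scrB=[a,k]$ is called \emph{compatible} with this pair when
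\begin{equation}\label{eq:compatible}
i<a\leq j+1\leq k<p.
\end{equation}
We prove the following, which is \cite[Theorem 1.2]{N} together with a refinement.

\begin{theorem}[\ref{thm:main}]\label{thm:intro}
The assignment $\scrA\mapsto\ell_\scrA^2$ identifies $\PB_{A_n}$ with the group generated by the connected subgraphs of $A_n$, subject to the following relations.
\begin{enumerate}
\item The commutator relations $\scrA\cdot\scrB=\scrB\cdot\scrA$, whenever $d(\scrA,\scrB)\geq 2$, or one of $\scrA,\scrB$ contains the other.
\item The box relations
\[
(\scrA\cup\scrB)^{-1}\cdot(\scrA\cdot\scrB\cdot\scrC)\cdot(\scrB\cup\scrC)^{-1}
=(\scrC\cup\scrB)^{-1}\cdot(\scrC\cdot\scrB\cdot\scrA)\cdot(\scrB\cup\scrA)^{-1},
\]
whenever $d(\scrA,\scrC)=2$ and $\scrB$ is compatible with $(\scrA,\scrC)$.
\end{enumerate}
The same holds if in \textnormal{(2)} we keep only the relations with $k=p-1$ in \eqref{eq:compatible}.
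\end{theorem}

There are two earlier proofs of the presentation. Namanya \cite{N} establishes the box relations by rewriting words in the Artin generators, then deduces each of the five families of Artin's pure braid relations from them. Independently, Hirose--Omori \cite[Proposition 3.1]{HO} obtained the analogous presentation for the pure mapping class group of a sphere with marked points, where the box relations appear as pentagonal relations between Dehn twists. They use the standard recipe for presenting a group extension \cite[Lemma 3.2]{HO}. Omori \cite[Proposition 3.1]{O} then lifted their result to the pure braid group through a central extension.

The proof below also rests on an extension, namely Artin's splitting $\PB_{A_n}=U_n\rtimes\PB_{A_{n-1}}$ with $U_n$ free. Comparing an abstractly presented group with such an extension is a standard strategy (see e.g.\ \cite[\S3]{Ge}). The saving is that we never need to know how $\PB_{A_{n-1}}$ acts on $U_n$, so there is no list of relations to derive and then match with (1) and (2). We only check that $n$ particular elements of the abstract group generate a normal subgroup, and each conjugate involved takes at most one box relation (Lemma~\ref{lem:normal}). That the box relations hold is shown in Proposition~\ref{prop:relations}. The final cancellation there is the one in \cite[Proposition 3.8]{N}, but the word calculations leading up to it are replaced by three applications of one standard identity. Neither Artin's relations nor any mapping class groups are used, and the fact that the $\ell_\scrA^2$ generate needs no separate proof.

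Lastly, Corollary~\ref{cor:minimal} shows that the reduced presentation in Theorem~\ref{thm:intro} is as small as any presentation of $\PB_{A_n}$ can be.

\section{Preliminaries}

\subsection{Classical facts}\label{sec:classical}
The braid group $\Br_{n+1}$ has generators $s_1,\hdots,s_n$, with $s_is_j=s_js_i$ for $|i-j|\geq2$ and $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$. The pure braid group $\PB_{A_n}$ is the kernel of $\Br_{n+1}\to\mathfrak{S}_{n+1}$. Words are read from left to right, $s_i$ crosses the strands currently in positions $i$ and $i+1$, and strands are named by their starting positions. We write $g\mapsto\bar g$ for the antiautomorphism of $\Br_{n+1}$ that reverses words.

The proof of Theorem~\ref{thm:intro} quotes only the following three facts.

\begin{enumerate}
\item[(F1)] If no two strands of a positive word cross more than once, then the braid it represents depends only on which pairs of strands cross (see e.g.\ \cite{EM}). The braid $\ell_{[i,j]}$ is represented by any positive word in which each two of the strands $i,\hdots,j+1$ cross once, and no others cross. In particular $\bar\ell_{[i,j]}=\ell_{[i,j]}$.
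\item[(F2)] The element $\ell_{[i,j]}^2$ commutes with $s_i,\hdots,s_j$ \cite{G}.
\item[(F3)] For $n\geq1$ we have $\PB_{A_n}=U_n\rtimes\PB_{A_{n-1}}$. Here $\PB_{A_{n-1}}$ is embedded on the first $n$ strands, $\PB_{A_0}$ is trivial, and $U_n$ is free with basis
\[
A_{i,n+1}=(s_n\cdots s_{i+1})\,s_i^2\,(s_n\cdots s_{i+1})^{-1},\qquad 1\leq i\leq n
\]
(\cite{A}, see also \cite[\S1.3]{KT}).
\end{enumerate}

\subsection{Longest elements squared}
A \emph{block} is a nonempty set of consecutive strands. For a block $X=\{i,\hdots,j+1\}$ put $\ell_X=\ell_{[i,j]}$, with $\ell_X=1$ if $X$ is a single strand, and put $T_X=\ell_X^2$. By the braid relations and (F2),
\begin{equation}\label{eq:commute}
T_XT_Y=T_YT_X\quad\text{if $X$ and $Y$ are disjoint or nested.}
\end{equation}
If $X$ lies immediately to the left of $Y$, write $XY$ for their union. A positive word \emph{swaps} $X$ and $Y$ if each strand of $X$ crosses each strand of $Y$ once, and there are no other crossings. Such a word exists: move the strands of $Y$ leftwards across $X$, one at a time.

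The next lemma is the familiar balancing identity for full twists (compare \cite{JS}).

\begin{lemma}\label{lem:swap}
If $w$ swaps $X$ and $Y$, then $T_{XY}=T_XT_Y\,w\bar w$.
\end{lemma}
\begin{proof}
Set $g=\ell_X\ell_Y$, so that $\bar g=g$ and $g^2=T_XT_Y$. In the word $gw$, each two strands of $XY$ cross exactly once, so $\ell_{XY}=gw$ by (F1). Hence $T_{XY}=\ell_{XY}\bar\ell_{XY}=g\,w\bar w\,g$. By (F2) $g$ commutes with $T_{XY}$, and conjugating by $g$ gives the result.
\end{proof}

\begin{cor}\label{cor:basis}
The elements $\ell_{[i,n]}^{2}\,\ell_{[i,n-1]}^{-2}$ for $1\leq i\leq n$ form a free basis of $U_n$, where $\ell_{[n,n-1]}=1$.
\end{cor}
\begin{proof}
The word $s_n\cdots s_i$ swaps $\{i,\hdots,n\}$ and $\{n+1\}$. By Lemma~\ref{lem:swap} and \eqref{eq:commute}, the $i$th element is therefore $y_i=(s_n\cdots s_i)(s_i\cdots s_n)$. Now $y_n=A_{n,n+1}$, and $y_iy_{i+1}^{-1}=A_{i,n+1}$ for $i<n$. So the $y_i$ arise from the basis in (F3) by Nielsen moves.
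\end{proof}

\section{The relations}

We check in \S\ref{sec:hold} that the relations of Theorem~\ref{thm:intro} are satisfied, and in \S\ref{sec:suffice} that no others are needed. They are counted in \S\ref{sec:count}.

\subsection{Box and commutator relations}\label{sec:hold}

\begin{prop}\label{prop:relations}
The elements $\ell_\scrA^2$ satisfy all the commutator and box relations.
\end{prop}
\begin{proof}
The commutator relations are \eqref{eq:commute}. Given indices as in \eqref{eq:compatible}, consider the four consecutive blocks
\begin{align*}
P&=\{i,\hdots,a-1\}, & Q&=\{a,\hdots,j+1\},\\
R&=\{j+2,\hdots,k+1\}, & S&=\{k+2,\hdots,p+1\}.
\end{align*}
The subgraphs $\scrA,\scrB,\scrC$ correspond to $PQ,QR,RS$, so the box relation reads
\begin{equation}\label{eq:box}
(T_{PQR}^{-1}T_{PQ})\,T_{QR}\,(T_{RS}T_{QRS}^{-1})=(T_{QRS}^{-1}T_{RS})\,T_{QR}\,(T_{PQ}T_{PQR}^{-1}).
\end{equation}
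Let $w$ swap $Q$ and $R$, which leaves the blocks in the order $P,R,Q,S$. Starting from this new order, let $x$ swap the first two blocks and let $y$ swap the last two. These involve disjoint sets of positions, so $x\bar x$ commutes with $y\bar y$. Moreover $wx$ swaps $PQ$ and $R$, whilst $wy$ swaps $Q$ and $RS$. Lemma~\ref{lem:swap} thus gives
\[
T_{QR}=T_QT_R\,w\bar w,\qquad
T_{PQ}^{-1}T_{PQR}=T_R\,wx\bar x\bar w,\qquad
T_{RS}^{-1}T_{QRS}=T_Q\,wy\bar y\bar w.
\]
By \eqref{eq:commute}, the two factors in each bracket of \eqref{eq:box} commute. Also $T_Q$ and $T_R$ commute with each other and with all five twists in \eqref{eq:box}, so they cancel when we substitute. The left hand side of \eqref{eq:box} becomes
\[
(wx\bar x\bar w)^{-1}(w\bar w)(wy\bar y\bar w)^{-1}=\bar w^{-1}(x\bar x)^{-1}(y\bar y)^{-1}w^{-1},
\]
and the right hand side becomes the same expression with $x$ and $y$ exchanged. Since $x\bar x$ and $y\bar y$ commute, the two sides agree.
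\end{proof}

\subsection{Sufficiency of the relations}\label{sec:suffice}
Let $H_n$ be the abstract group generated by the symbols $[i,j]$ for $1\leq i\leq j\leq n$, subject to the commutator relations and the box relations with $k=p-1$. For $1\leq i\leq n$, define elements of $H_n$ by
\[
u_i=[i,n],\qquad v_i=[i,n-1],\qquad f_i=u_iv_i^{-1}=v_i^{-1}u_i,
\]
where $v_n=1$.

\begin{lemma}\label{lem:normal}
The subgroup $F=\langle f_1,\hdots,f_n\rangle$ is normal in $H_n$.
\end{lemma}
\begin{proof}
First let $M$ be the subgroup generated by $F$ and the $v_i$, which also contains the $u_i$. If $a\leq i$, then $v_i$ commutes with $f_a$, by inclusion of subgraphs. If $a>i$, then $u_i$ commutes with $f_a$ for the same reason, so $v_i^{\pm1}f_av_i^{\mp1}=f_i^{\mp1}f_af_i^{\pm1}$. Hence $F$ is normal in $M$. The quotient $M/F$ is abelian, since the $v_i$ commute with each other.

The remaining generators of $H_n$ are the $t=[i,j]$ with $j\leq n-2$. If $a\leq i$ or $a\geq j+2$, then $t$ commutes with $u_a$ and $v_a$, and so with $f_a$. Otherwise $i<a\leq j+1$. Put $c=j+2$. The box relation for $\scrA=[i,j]$, $\scrB=[a,n-1]$ and $\scrC=[c,n]$ is
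\[
v_i^{-1}\,t\,v_a\,u_c\,u_a^{-1}=u_a^{-1}\,u_c\,v_a\,t\,v_i^{-1}.
\]
As $u_a$ commutes with $u_c$, this says that $v_i^{-1}\,t\,f_a^{-1}u_c=u_c\,f_a^{-1}\,t\,v_i^{-1}$. As $t$ commutes with $v_i$ and $u_c$, we can solve for either conjugate of $f_a$ to obtain
\[
t\,f_a\,t^{-1}=u_c\,v_i\,f_a\,u_c^{-1}v_i^{-1},\qquad
t^{-1}f_a\,t=v_i^{-1}u_c^{-1}f_a\,v_i\,u_c.
\]
Both right hand sides lie in $M$ and are trivial in the abelian group $M/F$, so both lie in $F$.
\end{proof}

\begin{theorem}\label{thm:main}
The map $\psi_n\colon H_n\to\PB_{A_n}$ given by $\scrA\mapsto\ell_\scrA^2$ is an isomorphism. Consequently $\PB_{A_n}$ is also presented by the commutator relations together with all of the box relations.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:relations}, $\psi_n$ is a well defined homomorphism. We use induction on $n$, both groups being trivial for $n=0$.

Every defining relation of $H_{n-1}$ is one of $H_n$, so there is a homomorphism $\iota\colon H_{n-1}\to H_n$ with $\iota[i,j]=[i,j]$, and $\psi_n\iota=\psi_{n-1}$. Since $u_i=f_iv_i$, the subgroups $F$ and $\iota(H_{n-1})$ generate $H_n$. By Lemma~\ref{lem:normal}, it follows that
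\[
H_n=F\cdot\iota(H_{n-1}).
\]
By Corollary~\ref{cor:basis}, $\psi_n$ takes the generators $f_1,\hdots,f_n$ of $F$ to a free basis of $U_n$, so it maps $F$ isomorphically onto $U_n$. By induction it maps $\iota(H_{n-1})$ isomorphically onto $\PB_{A_{n-1}}$. By (F3), every pure braid is uniquely a product of an element of $U_n$ and an element of $\PB_{A_{n-1}}$. Hence $\psi_n$ is bijective.

The other box relations hold in $\PB_{A_n}\cong H_n$ by Proposition~\ref{prop:relations}, so adding them does not change the group.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\subsection{Counting the relations}\label{sec:count}
Artin's presentation of $\PB_{A_n}$ has $\sum_{1\leq a<b\leq n}ab$ relations. Discarding the box relations with $k<p-1$ brings the present one down to the same size, which is optimal. We count one commutator relation for each unordered pair of distinct subgraphs as in Theorem~\ref{thm:intro}(1).

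\begin{cor}\label{cor:minimal}
The presentation $H_n$ has $\binom{n+1}{2}$ generators and $\sum_{1\leq a<b\leq n}ab$ relations, of which $\binom{n+1}{4}$ are box relations. No presentation of $\PB_{A_n}$ has fewer generators, or fewer relations.
\end{cor}
\begin{proof}
There are $m=1+2+\cdots+n$ generators. The pairs with no commutator relation are the $\{[i,j],[a,k]\}$ with $1\leq i<a\leq j+1\leq k\leq n$, and there are $\binom{n+2}{4}$ of these. The box relations of $H_n$ are indexed by the same inequalities with $k\leq n-1$, so there are $\binom{n+1}{4}$ of them. The total number of relations is therefore
\[
\binom{m}{2}-\binom{n+1}{3}=\binom{m}{2}-\sum_{a=1}^n\binom{a}{2}=\sum_{1\leq a<b\leq n}ab.
\]
By \cite{Ar}, the Poincar\'e polynomial of $\PB_{A_n}$ is $\prod_{a=1}^n(1+aq)$. So $H_n$ has $b_1$ generators and $b_2$ relations, where the $b_i$ are the Betti numbers of the group. Now take any finite presentation, with $m'$ generators and $r'$ relations, and let $K$ be its $2$-complex. Then $m'\geq b_1(K)=b_1$. Also $b_2(K)\geq b_2$, since a classifying space is obtained from $K$ by attaching cells of dimension at least three. Computing the Euler characteristic of $K$ gives $r'=b_2(K)+m'-b_1\geq b_2$.
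\end{proof}

\begin{example}
For $n=4$ there are $10$ generators, $30$ commutator relations and $6$ box relations. The box relation with $\scrA=[1,1]$, $\scrB=[2,2]$ and $\scrC=[3,4]$ follows from the other $35$ relations, and none of those $35$ can then be removed.
\end{example}

\end{document}
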